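# A scale-free onset of dark energy, the coincidence problem and the gravitational wave speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dynamical dark energy model whose late-time density is generated by matter–radiation equality and is not a parameter of the action. One scalar is held at a fixed point by radiation and released by dark matter. Its motion freezes a second scalar, which until then scales with radiation on a potential $V_0e^{-\chi/F}$. The amplitude $V_0$ drops out of the evolution. For explicit couplings we prove, in the full nonlinear Friedmann system, that the dark energy fraction is below $4\times10^{-5}$ until equality, and that $0.1<V/(F^2H_{eq}^2)<121$ from equality to the present. This history attracts an explicit set of initial data. The observed abundance is obtained for some $F$ between $10^{12}$ and $10^{14}$ GeV, with $0\le 1+w_d<0.003$ today. Gravitational waves travel exactly at the speed of light, and no mode is superluminal.

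## 1 Introduction

The expansion of the Universe is accelerating [1]. A cosmological constant describes this well, but does not explain why its density is comparable to that of matter today. Tracking scalar fields remove the dependence on initial conditions, but keep a tuned scale in the potential [2]. Modified gravity offers other options, now restricted by the gravitational wave speed measured with GW170817 [3]. In particular, a scalar coupled to the Gauss–Bonnet (GB) invariant can hardly drive the present acceleration [4].

Mohseni Sadjadi [5] gave the GB term a different task. It holds quintessence at $\phi=0$, where dark energy vanishes, until a coupling to dark matter makes the field tachyonic. The field then climbs to a plateau of height $V_0$. Later versions use a Ricci coupling as the trigger [6] or produce early dark energy [7]. These models explain why dark energy can be absent at early times, but its present magnitude is an input. The numerical example of [5] sets $V_0=2.052M_P^2H_0^2\sim10^{-120}M_P^4$. It also needs a GB length $\alpha\simeq2\times10^{-8}H_0^{-1}$ and a chosen seed for the instability, and the coupled dark matter is used up. Moreover, a GB coupling of this sign adds $-12\alpha^2H^4$ to the squared mass in de Sitter space, which is catastrophic during inflation [8].

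The closest earlier attempt to derive the magnitude is k-essence [9], from which we take the idea of a scale-free radiation tracker that is lost at equality. Its original realizations have small basins of attraction [10]. Furthermore, k-essence that solves the coincidence problem in this way must pass through a superluminal phase [11]. Other proposals tie dark energy to neutrino masses [12] or to the electroweak scale [13]. Triggers at equality have also been studied for early dark energy [14].

Our aim is to keep the sequence of [5], stabilization followed by release through dark matter, while making the dark energy density an output and keeping all propagation causal. The ingredients are known separately:

- exponential scaling solutions [15];
- acceleration from a growing kinetic coefficient [16];
- the drift of a scalar coupled to dark matter [17];
- thermal potentials for moduli [18];
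- curved two-field kinetic terms, as in axio-dilaton models [19].

What is new, to our knowledge, is their combination into a scale-free trigger with luminal scalars, and a proof that it gives $V\sim F^2H_{eq}^2$. The model has two fields and lies outside the hypotheses of [11].

In the next section we present the model and the mechanism, bound an explicit solution, and show that it is insensitive to the initial data. The third section contains our conclusions. We set $\hbar=c=M_P=1$, where $M_P$ is the reduced Planck mass.

## 2 Two-field model and onset of dark energy

We take

$$S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2-\frac12Z(\partial\chi)^2-V\right]+S_m,\qquad Z=\cosh^2\frac{\phi}{L},\quad V=V_0e^{-\chi/F}.\tag{1}$$

The field space is a hyperbolic plane of radius $L$. The action $S_m$ describes uncoupled matter, mass-varying dark matter and radiation as perfect fluids. In terms of conserved number or entropy densities $n_i$,

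$$\rho_m\propto n_m,\qquad \rho_\sigma\propto e^{-Q\phi}n_\sigma,\qquad \rho_r\propto A(\phi)\,n_r^{4/3},\qquad A=\left(\cosh\frac\phi L\right)^{\gamma L^2}.\tag{2}$$

All of $V_0,F,L,Q,\gamma$ are positive. Near the origin $A\simeq1+\gamma\phi^2/2$, a Planck-suppressed thermal mass that takes over the role of the GB term. Only the total $\rho_r$ enters the background equations. The coupling can therefore be carried by a small hidden part of the radiation, with Standard Model fields coupled to neither scalar.

Neither scalar couples to curvature, so the quadratic action for the two tensor polarizations is that of general relativity,

$$S_T^{(2)}=\frac14\int d^4x\,a^3\sum_{i=1,2}\left[\dot h_i^2-a^{-2}(\partial h_i)^2\right].\tag{3}$$

Thus $c_T=1$ at all times, and the curvature-induced mass of [8] is absent. Since $Z>0$ and the fluid couplings contain no derivatives, both scalars are ghost-free and luminal. The fluids have squared sound speeds $0$ and $1/3$.

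In a spatially flat Friedmann space-time, with $K=Z\dot\chi^2/2$ and $\rho_M=\rho_m+\rho_\sigma$, the equations are

$$\begin{aligned}
&3H^2=\tfrac12\dot\phi^2+K+V+\rho_r+\rho_M,\\
&\ddot\phi+3H\dot\phi=Q\rho_\sigma+\left(\frac{2K}{L}-\gamma L\rho_r\right)\tanh\frac\phi L,\\
&\frac{d}{dt}\left(a^3Z\dot\chi\right)=\frac{a^3V}{F},
\end{aligned}\tag{4}$$

with $n_i\propto a^{-3}$. Let $\xi$ be the coupled fraction of matter at $\phi=0$, and put

$$\kappa=\frac{Q\rho_\sigma}{L\rho_M}=\frac{\kappa_0}{\xi+(1-\xi)e^{Q\phi}},\qquad\kappa_0=\frac{Q\xi}{L}.\tag{5}$$

A prime denotes $d/dN$, where $N=\ln a$. We use

$$\psi=\frac\phi L,\qquad p=\frac{\chi'}{F},\qquad u=\frac{V}{F^2H^2Z},\qquad \zeta=\frac{Z'}{Z}=2\psi'\tanh\psi,\qquad h=-\frac{H'}H .$$

The relative densities are

$$\Omega_K=\frac{F^2Zp^2}{6},\qquad\Omega_V=\frac{F^2Zu}{3},\qquad\Omega_{kin}=\Omega_K+\frac{L^2\psi'^2}{6},\qquad\Omega_d=\Omega_{kin}+\Omega_V .$$

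Dark energy thus includes both scalars, and $\Omega_r=1-\Omega_M-\Omega_d$. We have

$$h=3\Omega_{kin}+2\Omega_r+\tfrac32\Omega_M,\qquad 3-h=\Omega_r+\tfrac32\Omega_M+3\Omega_V.\tag{6}$$

Equations (4) become the autonomous system

$$\psi''+(3-h)\psi'=3\kappa\Omega_M-k\tanh\psi,\qquad k=3\gamma\Omega_r-\frac{6\Omega_K}{L^2},\tag{7}$$

$$p'=u-(3-h+\zeta)p,\qquad u'=(2h-\zeta-p)u,\tag{8}$$

$$\Omega_M'=(2h-3-L^2\kappa\psi')\,\Omega_M.\tag{9}$$

The amplitude $V_0$ has disappeared, because it can be absorbed in a shift of $\chi$. The Friedmann constraint bounds $\phi'$ and $F\sqrt Z\,p$, so expanding solutions exist for all later $N$.

We measure time by $y=\rho_M/\rho_r$, so that equality is $y=1$. From (2),

$$y'=(1-\delta)y,\qquad\delta=L^2(\kappa+\gamma\tanh\psi)\psi',\qquad \left[\ln(\rho_ry^4)\right]'=-L^2(4\kappa+3\gamma\tanh\psi)\psi'.\tag{10}$$

For $F<1/2$ there is a radiation fixed point

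$$\mathcal R:\qquad\psi=\psi'=\Omega_M=0,\qquad p=u=4,\qquad\Omega_d=4F^2 .$$

At $\mathcal R$, equation (9) has exponent $+1$. The other exponents $\lambda$ come from the $\psi$ block and the $(p,u)$ block, and solve

$$\lambda^2+\lambda+\mu^2=0,\qquad\lambda^2+\lambda+4-16F^2=0,\qquad\mu^2=3\gamma(1-4F^2)-\frac{16F^2}{L^2}.\tag{11}$$

If $\mu^2>0$, the growth of matter is the only unstable direction. By the unstable manifold theorem [20], exactly one orbit with $\Omega_M>0$ leaves $\mathcal R$, and it depends continuously on the couplings. We call it $\Gamma$. Linearizing (7) gives

$$\frac{\psi'}{\Omega_M}\to\frac{3\kappa_0}{2+\mu^2}\qquad(N\to-\infty).\tag{12}$$

No seed is needed, since dark matter itself displaces the field. Along $\Gamma$, the ratio $V/H_{eq}^2$ at a given $y$ depends only on the dimensionless couplings.

As $\psi$ grows, the effective slope $1/(F\sqrt Z)$ of the potential decreases and $\chi$ stops. The following lemma controls the height at which it stops.

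**Lemma.** *Suppose that $\zeta\ge0$ and $h\le h_1=2.001$ along $\Gamma$ up to some time. Then, up to that time,*

$$K+V\le50.1\,F^2H^2Z,\qquad V\le12.51\,F^2H^2Z,\tag{13}$$

$$0<p\le9u,\qquad\frac{F^2}{V}\le9\int_{-\infty}^N\frac{dN}{H^2Z}.\tag{14}$$

*Proof.* By (8), $p$ stays positive. Put $s=\sqrt{p^2+2u}$ and $v=p/s=\tanh\eta$. Then $K+V=F^2H^2Zs^2/2$ and $K/V=\sinh^2\eta$, and (8) gives

$$(\ln s)'=h-3v^2-\tfrac12\zeta(1+v^2),\qquad\eta'=\tfrac12s-\left(3+\tfrac12\zeta\right)v .$$

At $\mathcal R$ we have $v^2=2/3$ and $s/v=6$. On the curve $s=2(3+h_1)v$,

$$[\ln(s/v)]'=h-h_1-(3-h_1+\zeta)v^2<0 .$$

Hence $s\le2(3+h_1)v$. This gives the first inequality in (13). The second follows from $u=s^2(1-v^2)/2\le(3+h_1)^2/2$.

Next we bound $K/V$. Let $v_0=\tanh\eta_0=\sqrt{h_1/3}$, which exceeds the initial value of $v$, and let $s_0=6v_0$. On any interval where $v\ge v_0$, define $J=\Psi(\eta)+\Phi(s)$ by

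$$\Psi=(3-h_1)(\eta-\eta_0)-3(v-v_0),\qquad \Phi=3v_0\left(\frac s{s_0}-1-\ln\frac s{s_0}\right)\quad(s\ge s_0),$$

with $\Phi=0$ for $s\le s_0$. There $d\Psi/d\eta=3v^2-h_1\ge0$, $\eta'\le(s-s_0)/2$ and $(\ln s)'\le h_1-3v^2$. It follows that $J'\le0$.

Each such interval begins at $v=v_0$ with $s/s_0\le(3+h_1)/3$, so that $J<0.383$. But $\Psi>0.405$ at $\sinh^2\eta=13$. Therefore $K\le13V$ throughout.

Finally, $r=p/u$ starts at $1$ and obeys

$$r'=1+\frac{2K}{V}-(3+h)r\le27-3r .$$

So $r\le9$. Since $(F^2/V)'=r/(H^2Z)$ and $F^2/V\to0$ in the past, (14) follows. ∎

### 2.1 An explicit solution

We choose

$$L=10^{-2},\qquad\gamma=\tfrac1{10},\qquad\kappa_0=\tfrac85,\qquad0.8\le\xi\le1,\qquad0<F\le3\times10^{-5}.\tag{15}$$

Then $Q\le0.02$ and $0.299<\mu^2<0.3$. The range of $\xi$ allows all dark matter to be coupled and all baryons to be uncoupled. The present epoch is $y_0\simeq3400$ [21].

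**Theorem 1.** *For the couplings (15) and any $V_0>0$, the solution $\Gamma$ has the following properties.*

1. *For $y\le1$, $\Omega_d<4\times10^{-5}$.*
2. *For $1\le y\le4000$, $\Omega_{kin}<10^{-3}$ and*
$$\tfrac1{10}F^2H_{eq}^2<V<121\,F^2H_{eq}^2.\tag{16}$$
3. *As $N\to\infty$, $\Omega_V\to1$ and the equation of state of the Universe tends to $-1$.*

*Proof.* By (12), the conditions

$$\psi'>0,\qquad\Omega_{kin}<10^{-3},\qquad\psi<2\ \text{ whenever }y\le1\tag{17}$$

hold at early times. We assume them up to some $y\le4000$ and derive strictly stronger bounds, so that there is no first time at which they fail.

Under (17), $h\le2+\Omega_{kin}\le h_1$ and $\zeta\ge0$, so the lemma applies. Also $\phi'<0.0775$, and hence

$$0\le\delta<0.0014,\qquad N-N_{eq}<8.31,\qquad\phi<0.67,\qquad1.595<\kappa\le1.6 .$$

Write $h=(1-\Omega_d)\bar h+3\Omega_{kin}$, where $\bar h=(4+3y)/(2+2y)$. The ratio $g=\psi'/\Omega_M$ satisfies

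$$g'=3\kappa-\frac{k\tanh\psi}{\Omega_M}-(h-L^2\kappa\psi')\,g,\tag{18}$$

and by (12) it starts between $2.08$ and $2.09$. We compare it with multiples of $G_b=(1+y)/(b+y)$. These functions increase with $y$ for $b>1$, and $D_b=y\,dG_b/dy+\bar hG_b$ equals

$$D_{4/3}=\frac32+\frac{3y}{(3y+4)^2},\qquad D_{5/3}=\frac32+\frac{3(y-5)}{2(3y+5)^2}.\tag{19}$$

*Step 1: before equality.* For $y\le1$ we have $Z<14.2$, so (13) gives $\Omega_K+\Omega_V<2.2\times10^{-7}$. Consequently $k>0$ and $h-L^2\kappa\psi'\ge0.9986\,\bar h$.

Initially $g<3.21G_{4/3}$. At a first contact, (18) would give

$$(g-3.21G_{4/3})'\le4.8-0.9986\times3.21\,D_{4/3}<0,$$

which is impossible. Thus $\psi'\le3.21y/(y+4/3)$, and integration gives

$$\psi\le3.215\ln(1+3y/4)\le\min(2.42y,\,1.8).\tag{20}$$

This improves the last condition in (17). It also gives $L^2\psi'^2/6<3.2\times10^{-5}$, which proves statement 1.

At equality, (13) gives $V\le12.51\cosh^2(1.8)F^2H_{eq}^2<121F^2H_{eq}^2$. Since $V$ decreases, this is the upper bound in (16).

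*Step 2: growth of $\psi$.* For all $y$ in the range, (20) implies $k\tanh\psi/\Omega_M\le0.3\min(2.42,1/y)$. Also $h\le\bar h+0.003$.

Initially $g>3G_{5/3}$. At a first contact we would have

$$\tfrac13(g-3G_{5/3})'\ge1.592-D_{5/3}-0.1\min(2.42,1/y).$$

The function $D_{5/3}$ increases up to $y=35/3$, where its maximum is $1.50625$. On the four intervals separated by $y=\frac12,\frac34,\frac32$, the sum $D_{5/3}+0.1\min(2.42,1/y)$ is therefore below $1.583$, $1.579$, $1.576$ and $1.573$ respectively. The derivative would be positive, so no contact occurs. With $b=5/3$ from now on,

$$\psi'>3(1-\Omega_d)\frac{y}{y+b}>0.\tag{21}$$

This improves the first condition in (17).

*Step 3: freezing of $V$.* Define $\bar H^2=H_{eq}^2(1+y)/(2y^4)$. The ratio $(\rho_r+\rho_M)/3\bar H^2$ is proportional to $\rho_ry^4$ and equals $1-\Omega_d$ at equality. By (10) it decreases, with logarithmic derivative at least $-0.067\phi'$. Hence

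$$0.95<\frac{\rho_r+\rho_M}{3\bar H^2}<1.002,\tag{22}$$

and the ratio exceeds $1-4\times10^{-5}$ for $y\le1$.

Now consider

$$\Theta=\psi+\ln\frac{H^2}{\bar H^2}-3\ln\left(1+\frac yb\right).$$

For $y\le1$, the last remark together with (21) and statement 1 gives $\Theta>-10^{-4}$. For $y\ge1$, put

$$j=2\bar h-\frac{3y}{y+b}=\frac1{1+y}+\frac{3b}{y+b}.$$

Then (21) gives $\Theta'=\psi'-2h+(1-\delta)j\ge-\delta j-6\Omega_{kin}$. Since $\int_1^\infty j\,dy/y=\ln2+3\ln(8/3)<3.64$, we obtain $\Theta>-0.056$. Using $\sqrt Z\ge e^\psi/2$,

$$H^2\sqrt Z\ge0.47\left(1+\frac yb\right)^3\bar H^2\ge\frac{H_{eq}^2}{20}.\tag{23}$$

By (22) and the upper bound on $V$, we also have $H^2\le1.004\bar H^2+4\times10^{-8}H_{eq}^2$, where the last term is needed only for $y\ge1$. Insert this and (23) in $1/(H^2Z)=H^2/(H^2\sqrt Z)^2$. The result is

$$H_{eq}^2\int_{-\infty}^N\frac{dN}{H^2Z}\le\frac{4.55}{0.9986}\int_0^\infty\frac{2y^3\,dy}{(1+y)(1+y/b)^6}+2\times10^{-4}.$$

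To bound the integral, use the tangent line $y/(1+y)\le(25+4y)/49$ and the beta integrals

$$\int_0^\infty\frac{y^2\,dy}{(1+y/b)^6}=\frac{b^3}{30},\qquad\int_0^\infty\frac{y^3\,dy}{(1+y/b)^6}=\frac{b^4}{20}.$$

The integral is at most $b^3/21<0.2205$, so the right-hand side is below $1.01$. The lower bound in (16) now follows from (14).

*Step 4: kinetic energy.* Let $X^2=6\Omega_{kin}=\phi'^2+F^2Zp^2$. In its derivative the terms generated by $Z_{,\phi}$ cancel, and the radiation term is nonpositive. For $y\ge1$, the Cauchy–Schwarz inequality and (23) give

$$X'+(3-h)X\le\left[\left(\frac{V}{FH^2\sqrt Z}\right)^2+(3L\kappa)^2\right]^{1/2}\le\left[(2420F)^2+0.048^2\right]^{1/2}<0.0871 .$$

By (6), $3-h\ge\frac54(1-\Omega_{kin})>1.248$ in this range. Since $X<0.016$ at equality, $X<0.07$ afterwards, and $\Omega_{kin}<8.2\times10^{-4}$. This improves the remaining condition in (17) and proves statement 2.

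*Step 5: the future.* We no longer use (17). The constraint $|\phi'|\le\sqrt6$ and (2) show that both $y$ and $\kappa y\propto\rho_\sigma/\rho_r$ keep increasing. As $\kappa y>1.59$ at equality, the right-hand side of (7) is at least

$$2.8\,\kappa\Omega_M+6L^{-2}\Omega_K\tanh\psi>0 .$$

Thus $\psi'$ remains positive.

Suppose that $\psi$ were bounded. Integrating (7) shows that $\Omega_M$ and $\Omega_K$ are integrable in $N$. So are $\Omega_r\le\Omega_M$ and $\psi'^2$, and hence $\int\Omega_VdN=N+O(1)$. On the other hand, $P=Zp$ would be bounded and square integrable. It obeys $P'=3\Omega_V/F^2-(3-h)P$, which gives $\int\Omega_VdN=O(\sqrt N)$, a contradiction.

Therefore $Z\to\infty$ and $p\le\sqrt6/(F\sqrt Z)\to0$. Finally,

$$(\ln\Omega_V)'=2h-p\ge3(1-\Omega_V)-p$$

implies $\Omega_V\to1$, and so $w=-1+2h/3\to-1$. ∎

Combining (16) and (22), we obtain for $1\le y\le4000$

$$\frac{F^2}{16}\,\frac{y^4}{1+y}<\frac{V}{\rho_r+\rho_M}<85\,F^2\,\frac{y^4}{1+y}.\tag{24}$$

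Dark energy therefore overtakes matter at $y\sim F^{-2/3}$, whatever the value of $V_0$.

At $y_0=3400$, (22) places $\rho_r+\rho_M$ between $3.62\times10^{-11}H_{eq}^2$ and $3.83\times10^{-11}H_{eq}^2$. By Theorem 1, $\Omega_d(y_0)<0.683$ for $F\le8\times10^{-7}$, and $\Omega_d(y_0)>0.70$ for $F=3\times10^{-5}$. By continuity, the observed value $\Omega_d=0.69$ [21] is attained for some

$$8\times10^{-7}<F/M_P<3\times10^{-5},\tag{25}$$

that is, between about $2\times10^{12}$ and $7\times10^{13}$ GeV.

For this $F$, the present values satisfy

$$h<0.47,\qquad0\le1+w_d=\frac{2\Omega_{kin}}{\Omega_d}<0.003,\qquad\left|\frac{d\ln V}{dN}\right|\le4.4\times10^5\,\frac{H^2}{H_{eq}^2}<2\times10^{-5}.\tag{26}$$

The last bound follows from $p\le9u$, (16) and (23). The Universe is accelerating and $V$ acts as a cosmological constant. Since $Q\phi<0.014$, the dark matter particle has lost less than $1.4\%$ of its mass, so no expendable dark matter species is required.

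### 2.2 Independence of the initial conditions

It remains to show that $\Gamma$ is selected by the dynamics. Put

$$P=Zp,\qquad W=\frac{V}{F^2H^2},\qquad E=(\psi+\psi')^2+\psi'^2 .$$

**Theorem 2.** *Take the couplings (15) and initial data with*

$$E\le1,\qquad0\le P\le10,\qquad0<W_i\le10 .$$

*Let $\epsilon=y_iW_i^{-1/4}$ and fix $\nu<1/2$. If $\epsilon$ is sufficiently small, then on $1\le y\le4000$ the quantities $\psi,\psi',p,\ln u,\Omega_M$ and $V/(F^2H_{eq}^2)$ differ from those of $\Gamma$ at the same $y$ by $O(\epsilon^\nu)$. The threshold and the implied constant depend only on the couplings and on $\nu$. Statement 3 of Theorem 1 also holds.*

*Proof.* We first find a trapping region. Equations (8) read

$$P'=W-(3-h)P,\qquad W'=(2h-P/Z)W .$$

The data lie in the set

$$\mathcal S:\qquad E\le1,\qquad0\le P\le112,\qquad0<W\le110,\qquad W-5.01P\le10 .$$

In $\mathcal S$, as long as $\Omega_M\le0.01$, we have $|\psi|\le\sqrt2$, $Z<4.75$ and $1.994<h<2.001$. Also $\tilde k=k\tanh\psi/\psi$ lies in $[0.11,0.3]$. Equation (7) gives

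$$\tfrac12E'=-\tilde k(\psi+\psi')^2-(3-h-\tilde k)\psi'^2+(h-2)(\psi+\psi')\psi'+3\kappa\Omega_M(\psi+2\psi').$$

Consequently

$$E'\le-0.2E+14\,\Omega_M\sqrt E,\qquad(W-5.01P)'\le-(3-h)(W-5.01P).\tag{27}$$

On the face $W=110$ we have $P>19.9>2hZ$, so $W'<0$. Moreover $P'>0$ at $P=0$, and $P'<0$ at $P=112$. Thus the solution cannot leave $\mathcal S$ while $\Omega_M\le0.01$.

Suppose that $W\le1$ over some interval, and let $n$ count e-folds from its start. Then

$$P\le1.02+112e^{-0.99n},\qquad(\ln W)'\ge2.9-112e^{-0.99n}.$$

So $W$ reaches $1$ after finitely many e-folds, and $\int W\,dN$ over this stage is bounded independently of $W_i$. The equation for $P$ then bounds $\int P\,dN$, so $V$ falls only by a bounded factor.

By (10), $\rho_ry^4$ also changes only by a bounded factor. Therefore $W/W_i$ is comparable to $(y/y_i)^4$ during this stage. For small $\epsilon$, the solution thus enters the compact set $\mathcal S_1=\mathcal S\cap\{W\ge1\}$ with $\Omega_M=O(\epsilon)$.

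We next show that every point of $\mathcal S_1$ tends to $\mathcal R$ when $\Omega_M=0$. On the invariant plane $\psi=\psi'=0$, consider the following monotone function, of a type familiar in homogeneous cosmology [22]:

$$\mathcal L=2\ln(3-2F^2p)-(1-\beta)\ln\Omega_r-\beta\ln\Omega_V,\qquad\beta=\frac{4F^2}{3-8F^2}.$$

Using (6) and (8),

$$\mathcal L'=-\frac{3F^2(p-4)^2}{(3-8F^2)(3-2F^2p)}\le0 .$$

The function $\mathcal L$ diverges when $\Omega_r$ or $\Omega_V$ vanishes, and $\mathcal R$ is the only orbit with $p\equiv4$. By LaSalle's principle [20], $\mathcal R$ attracts every point of this plane with $\Omega_r,\Omega_V>0$.

A general matter-free orbit in $\mathcal S$ has $E\to0$ by (27), and has $W\ge1$ at arbitrarily late times. It therefore accumulates at such a point. The basin of $\mathcal R$ in the matter-free system is open, so the orbit converges to $\mathcal R$.

Now restore matter. By compactness and continuous dependence, our solution enters any prescribed neighbourhood of $\mathcal R$ within a bounded time after reaching $\mathcal S_1$, still with $\Omega_M=O(\epsilon)$. In that neighbourhood $\Gamma$ is a smooth graph over $\Omega_M$. Let $d$ be the displacement from this graph in $(\psi,\psi',p,u)$.

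Since $d=0$ is invariant, $d'=(\mathsf A+\mathsf B)d$. Here $\mathsf A$ has the eigenvalues (11), all with real part $-1/2$, and $\mathsf B$ is as small as we wish in a small enough neighbourhood. In a norm adapted to $\mathsf A$, $d$ therefore decays at a rate arbitrarily close to $1/2$, while $\Omega_M$ grows at a rate arbitrarily close to $1$. When $\Omega_M$ reaches a fixed small value, $d=O(\epsilon^\nu)$.

The remaining evolution to $y=4000$ takes a bounded number of e-folds, and $y$ increases strictly, so the estimate is preserved. In particular $\psi,\psi'>0$ and $\kappa y>1.59$ at equality, and Step 5 applies. ∎

By (10), $\epsilon^4$ is comparable to $F^2H_{eq}^2/V_i$. Taking $\nu=4/9$, the memory of the initial state is

$$O\!\left[\left(\frac{F^2H_{eq}^2}{V_i}\right)^{1/9}\right].$$

The initial potential energy thus needs only to satisfy $F^2H_{eq}^2\ll V_i\le10F^2H_i^2$. A lower limit of this form is unavoidable, since $V$ decreases. If the radiation era begins at $H_i=1$ GeV, the two limits are more than seventy orders of magnitude apart.

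## 3 Conclusion

We have presented a model in which radiation holds a scalar at a fixed point and dark matter releases it, as in the GB scenario of [5]. Here the released field does not climb to a plateau of prescribed height. It freezes a second field that was scaling with radiation, so that the dark energy density is inherited from the epoch of equality (see (16) and (24)).

The two scales that were fitted to $H_0$ in [5], namely $V_0\sim10^{-120}M_P^4$ and $\alpha\sim10^{52}M_P^{-1}$, are no longer needed. The present abundance is set by an intermediate mass scale $F$ (see (25)), and there is no dependence on a seed. The dark matter survives, and $c_T=1$ holds identically. In contrast to k-essence, the transition involves no superluminal phase. The background results are proved for the nonlinear equations.

The construction requires a second scalar and a coupling to radiation. The early dark energy fraction tends to $4F^2\le3.6\times10^{-9}$, not exactly to zero. The value of $F$ must still be matched to observation, and the constants in (16) are not optimal. As in [5], we assume that no additional vacuum energy is present, and we do not address radiative stability. Beyond the propagation speeds and the absence of ghosts, our analysis concerns homogeneous solutions. The growth of inhomogeneities and a fit to cosmological data remain to be studied.
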